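\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Restricted projections via submodularity]{A short proof of the restricted projection theorem in $\R^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"aenm\"aki, Orponen and Venieri proved that if $K \subset \R^{3}$ is analytic, and $e$ ranges over a circle on $S^{2}$ other than a great circle, then the projection of $K$ to the line spanned by $e$ has Hausdorff dimension $\min\{\Hd K,1\}$ for almost every $e$. They also bounded the dimension of the exceptional directions. This paper contains a short, self-contained proof of both results. The argument works for all non-degenerate $\mathcal{C}^{2}$-curves, and it yields the stronger exceptional set estimate of Pramanik, Yang and Zahl. It needs no incidence theorem and no Fourier analysis: the tools are Fubini's theorem, the mean value theorem, and compactness.
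\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary proof of the restricted projection theorem of A. K\"aenm\"aki, T. Orponen and L. Venieri \cite{KOV}. The earlier proofs known to us all rest on a deep result, either from incidence geometry or from Fourier analysis. We show that this input can be replaced by a form of the submodularity of entropy, used to compare two nearby scales.

Here is the setting. Let $J \subset \R$ be an interval, and let $\gamma \colon J \to S^{2}$ be a $\mathcal{C}^{2}$-curve with
\begin{equation}\label{curvature}
  \spa\{\gamma(\theta),\gamma'(\theta),\gamma''(\theta)\} = \R^{3}, \qquad \theta \in J.
\end{equation}
We write $\rho_{\theta}(z) := \gamma(\theta) \cdot z$ for the projection in the direction $\gamma(\theta)$, and $\Hd$ for Hausdorff dimension. K. F\"assler and T. Orponen \cite[Conjecture 1.6]{FO} proposed the following analogue of Marstrand's theorem:

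\begin{conjecture}\label{conj}
  Assume \eqref{curvature}, and let $K \subset \R^{3}$ be analytic. Then $\Hd \rho_{\theta}(K) = \min\{\Hd K,1\}$ for almost every $\theta \in J$.
\end{conjecture}

The model case is the circle
\begin{equation}\label{model}
  \gamma(\theta) = \tfrac{1}{\sqrt{2}}(\cos \theta,\sin \theta,1), \qquad \theta \in [0,2\pi).
\end{equation}
The conjecture is by now a theorem. To describe its history, write
\begin{displaymath}
  E_{t}(K) := \{\theta \in J : \Hd \rho_{\theta}(K) < t\}, \qquad 0 \leq t < \min\{\Hd K,1\}.
\end{displaymath}
\begin{itemize}
  \item[(i)] The case $\Hd K \leq \tfrac{1}{2}$ was settled in \cite{FO}.
  \item[(ii)] K\"aenm\"aki, Orponen and Venieri \cite[Theorems 1.2 and 1.3]{KOV} proved the conjecture for the curve \eqref{model}, together with the bound
  \begin{equation}\label{KOVbound}
    \Hd E_{t}(K) \leq \frac{\Hd K + t}{2\Hd K}, \qquad 0 \leq t < \Hd K \leq 1.
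  \end{equation}
  They used T. Wolff's bound for circle tangencies \cite{Wo2}, and an induction on scales modelled on work of W. Schlag \cite{Sc}.
  \item[(iii)] M. Pramanik, T. Yang and J. Zahl \cite{PYZ} proved the full conjecture, and improved \eqref{KOVbound} to $\Hd E_{t}(K) \leq t$. Their tangency bound comes from the lens counting theorem of A. Marcus and G. Tardos \cite{MT}.
  \item[(iv)] Independently, S. Gan, L. Guth and D. Maldague \cite{GGM} gave a Fourier-analytic solution, based on the wave envelope estimate of \cite{GWZ}. S. Gan, S. Guo and H. Wang \cite{GGW} treated smooth curves in $\R^{n}$ by decoupling.
\end{itemize}
We give a new proof of the following result.

\begin{thm}\label{main}
  Conjecture \ref{conj} is true. In particular, it holds for the curve \eqref{model}.
\end{thm}

It is a consequence of the exceptional set estimate, which we obtain in the form stated in \cite{PYZ}:

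\begin{thm}\label{main2}
  Let $\gamma \colon J \to S^{2}$ be a $\mathcal{C}^{2}$-curve satisfying \eqref{curvature}, let $K \subset \R^{3}$ be analytic, and let $0 \leq t < \min\{\Hd K,1\}$. Then $\Hd E_{t}(K) \leq t$.
\end{thm}

\begin{remark}
  Theorem \ref{main2} contains \eqref{KOVbound}, since
  \begin{displaymath}
    t \leq \frac{t}{\Hd K} \leq \frac{\Hd K + t}{2\Hd K}, \qquad 0 \leq t < \Hd K \leq 1.
  \end{displaymath}
  It also covers all the circles considered in \cite{KOV}. After a rotation, these have the form $\gamma(\theta) = (c\cos \theta,c\sin \theta,h)$ with $c,h \neq 0$, and then $\det(\gamma,\gamma',\gamma'') = c^{2}h \neq 0$.
\end{remark}

Let us outline the proof. Put Frostman measures on $K$ and on the set of bad angles, and pick a typical pair $(z,\theta)$. Consider the points $z'$ for which $\theta \mapsto \rho_{\theta}(z' - z)$ and its first two derivatives are bounded, at $\theta$, by $\delta^{a_{0}},\delta^{a_{1}},\delta^{a_{2}}$. Write the measure of this box as $\delta^{H(a_{0},a_{1},a_{2})}$. We need a lower bound for $H(1,0,0)$. In the limit $\delta \to 0$, the function $H$ has two properties. It is submodular, and it obeys an inequality expressing that a function with a large derivative is rarely small. The second property reduces the problem to certain special boxes, called planks, which record tangencies. This is where the earlier geometric proofs invoke a tangency bound. We instead compare two families of planks of slightly different lengths. The second property gives one gain from each family, and submodularity allows us to add the two gains. This is Lemma \ref{plankLemma}, the heart of the paper.

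Several of the ingredients are borrowed. Lemma \ref{kaufmanLemma} is a localised form of the double counting behind R. Kaufman's projection theorem \cite{Ka}. Lemma \ref{geomLemma} is a simple relative of the sublevel set estimates in \cite{KW} and \cite[Section 3]{KOV}, and sorting pairs of points by distance and tangency is also the starting point of \cite{KOV,PYZ}. What we call saturation is a version of Wolff's two-ends condition \cite{Wo1}. The encoding of multi-scale information by Lipschitz functions is familiar from work of T. Keleti and P. Shmerkin \cite{KS}. The closest precedent for our formalism is the paper of A. Cohen, C. Pohoata and D. Zakharov \cite{CPZ}, which uses limiting branching functions of anisotropic boxes to study point-line incidences. Submodularity goes back to Shannon, and T. B\'enard and W. He \cite{BH} have applied it to anisotropic boxes in projection theory. As far as we know, the new step is Lemma \ref{plankLemma}. No result from these papers is used below. We only quote Frostman's lemma and the mass distribution principle, both stated in Section \ref{s:main}.

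\subsection{Further directions}

Our argument passes to a limit, so it gives no explicit rates. In particular, it does not recover T. Harris' theorem \cite{Ha} that almost all the projections have positive length when $\Hd K > 1$; see \cite{JO} for the extension to $\R^{n}$. We also do not address the Falconer-type estimate of \cite{GGM}, or the separate result on unions of circles in \cite[Theorem 1.6]{KOV}. It would be interesting to know whether the method gives a proof of the theorem in \cite{GGW} without decoupling.

\subsection{Notation}

Closed balls are denoted by $B(x,r)$, and logarithms are in base $2$. We write $A \lesssim B$ if $A \leq CB$ with $C$ depending only on $\gamma$ and $J$, and $A \sim B$ if $A \lesssim B \lesssim A$. Triples of exponents are written $a = (a_{0},a_{1},a_{2})$, and $e_{0},e_{1},e_{2}$ is the corresponding standard basis. The order $a \leq b$, the maximum $a \vee b$, and the minimum $a \wedge b$ are taken coordinatewise, and $|a|_{1} := |a_{0}| + |a_{1}| + |a_{2}|$. ``Increasing'' is meant in the weak sense.

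\section{The branching functions}\label{s:branching}

Until Section \ref{s:main}, we assume that $J$ is compact, and we fix Borel probability measures $\mu$ on $\R^{3}$ and $\nu$ on $J$. For $w \in \R^{3}$, write $g_{w}(\theta) := \gamma(\theta) \cdot w$. By \eqref{curvature} and compactness,
\begin{equation}\label{jets}
  \max\{|g_{w}(\theta)|,|g_{w}'(\theta)|,|g_{w}''(\theta)|\} \sim |w|, \qquad \theta \in J, \: w \in \R^{3}.
\end{equation}
Throughout, $\delta = 2^{-k}$ for an integer $k \geq 1$. For $a \in \R^{3}$, define
\begin{displaymath}
  Q_{\theta}(a) := \{w \in \R^{3} : |g_{w}^{(j)}(\theta)| \leq \delta^{a_{j}} \text{ for } j = 0,1,2\}.
\end{displaymath}
For fixed $\theta$, these are axis-parallel boxes centred at the origin, in the linear coordinates $w \mapsto (g_{w}(\theta),g_{w}'(\theta),g_{w}''(\theta))$. Given $z \in \spt \mu$ and $\theta \in \spt \nu$, we introduce the \emph{branching functions}
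\begin{displaymath}
  H_{k}(a) := -\tfrac{1}{k}\log \mu(z + Q_{\theta}(a)) \quad \text{and} \quad \beta_{k}(r) := -\tfrac{1}{k}\log \nu(B(\theta,\delta^{r})),
\end{displaymath}
where $a \in \R^{3}$ and $r \in \R$. They are finite, non-negative, and increasing. A special role is played by the exponents
\begin{displaymath}
  p(y,r) := (y + 2r,\, y + r,\, y), \qquad y \in \R, \: r \geq 0,
\end{displaymath}
and we call the boxes $Q_{\theta}(p(y,r))$ \emph{planks}. The next two definitions list everything we need to know about limits of branching functions.

\begin{definition}[Saturation]
  Let $H \colon \R^{3} \to \R$ be increasing, and let $j \in \{1,2\}$. A point $a \in \R^{3}$ is \emph{$j$-saturated} if $H(a + \epsilon e_{j}) > H(a)$ for all $\epsilon > 0$. By monotonicity, it is enough to check this for small $\epsilon$.
\end{definition}

\begin{definition}[Admissible pairs]\label{admissible}
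  A pair of continuous increasing functions $H \colon \R^{3} \to \R$ and $\beta \colon \R \to \R$, with $\beta(0) = 0$, is \emph{admissible} if it has the following properties.
  \begin{itemize}
    \item[(A)] $H(a \vee b) + H(a \wedge b) \leq H(a) + H(b)$ for all $a,b \in \R^{3}$.
    \item[(B)] Let $j \in \{0,1\}$, $y \in \R$, and $r,u \geq 0$, with $r > 0$ if $j = 1$. If $p(y,r) + ue_{j}$ is $(j + 1)$-saturated, then
    \begin{displaymath}
      H(p(y,r) + ue_{j}) \geq H(p(y,r)) + \beta(r + u) - \beta(r).
    \end{displaymath}
  \end{itemize}
\end{definition}

Note that the inequality in (B) is trivial for $u = 0$, with or without saturation. Theorem \ref{main2} will follow quickly from the two propositions below, which are proved in Sections \ref{s:integrals} and \ref{s:planks}, respectively.

\begin{proposition}\label{limitProp}
  The following holds for $\mu \times \nu$ almost every $(z,\theta)$. Every sequence of integers $k \to \infty$ has a subsequence along which $H_{k}$ and $\beta_{k}$ converge, at all rational points, to an admissible pair $(H,\beta)$.
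\end{proposition}

\begin{proposition}\label{lowerProp}
  If $(H,\beta)$ is admissible, then there exist $0 \leq y \leq x \leq 1$ such that
  \begin{displaymath}
    H(1,0,0) \geq H(y,y,y) + \beta(x - y) + \beta(1 - x).
  \end{displaymath}
\end{proposition}

\subsection{Geometric interpretation}

The following remarks are only meant as motivation. A plank $Q_{\theta}(p(y,r))$ has length about $\delta^{y}$, and it hardly changes when $\theta$ moves by $\delta^{r}$. Saturation at $a$ means that, for most points $z + w$ in the box $z + Q_{\theta}(a)$, the relevant derivative of $g_{w}$ is nearly as large as the box allows. If the $(j + 1)$st derivative is that large, then the $j$th derivative can be $\delta^{u}$ times smaller than its bound in the plank only for angles in an interval of length about $\delta^{r + u}$. The share of this interval in the surrounding interval of length $\delta^{r}$ is $\delta^{\beta(r + u) - \beta(r)}$. This is the gain in (B).

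\section{A geometric lemma}

The next lemma is the only place where we compare boxes associated with different angles. Fix parameters
\begin{equation}\label{parameters}
  j \in \{0,1\}, \quad y \in \R, \quad r,u \geq 0, \quad \epsilon > 0, \quad \text{with } \epsilon \leq r \text{ if } j = 1,
\end{equation}
and write
\begin{equation}\label{defS}
  a := p(y,r), \qquad b := a + ue_{j}, \qquad S_{\theta} := Q_{\theta}(b) \setminus Q_{\theta}(b + \epsilon e_{j + 1}).
\end{equation}
Thus $S_{\theta} \subset Q_{\theta}(a)$, and every $w \in S_{\theta}$ satisfies
\begin{equation}\label{inS}
  |g_{w}^{(j)}(\theta)| \leq \delta^{a_{j} + u} \quad \text{and} \quad |g_{w}^{(j + 1)}(\theta)| > \delta^{a_{j + 1} + \epsilon}.
\end{equation}

\begin{lemma}\label{geomLemma}
  There is a constant $C_{1} = C_{1}(\gamma,J) \geq 1$ such that the following holds if $\delta$ is small enough in terms of $\gamma$, $J$ and $\epsilon$. Let $\theta,\theta' \in J$ with $|\theta - \theta'| \leq \delta^{r + 2\epsilon}$. Then:
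  \begin{itemize}
    \item[(1)] $Q_{\theta}(a) \subset C_{1}Q_{\theta'}(a)$.
    \item[(2)] If $S_{\theta} \cap S_{\theta'} \neq \emptyset$, then $|\theta - \theta'| \leq 4\delta^{r + u - \epsilon}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $w \in Q_{\theta}(a)$, and abbreviate $g := g_{w}$. By \eqref{jets}, we have $|w| \lesssim \delta^{y}$, and hence $|g''| \lesssim \delta^{y}$ on all of $J$. Since $|\theta - \theta'| \leq \delta^{r}$, Taylor's formula gives $|g'(\theta')| \lesssim \delta^{y + r}$ and $|g(\theta')| \lesssim \delta^{y + 2r}$. This proves (1).

  Now let $w \in S_{\theta} \cap S_{\theta'}$. We claim that, for all $\xi$ between $\theta$ and $\theta'$,
  \begin{equation}\label{stable}
    |g^{(j + 1)}(\xi) - g^{(j + 1)}(\theta)| \leq \tfrac{1}{2}|g^{(j + 1)}(\theta)|.
  \end{equation}
  If $j = 0$, the left hand side is $\lesssim \delta^{y}\delta^{r + 2\epsilon} \leq \delta^{\epsilon}|g'(\theta)|$ by \eqref{inS}, so \eqref{stable} holds for small $\delta$. If $j = 1$, then $|g(\theta)|$ and $|g'(\theta)|$ are at most $\delta^{y + r} \leq \delta^{y + \epsilon} < |g''(\theta)|$, so $|w| \lesssim |g''(\theta)|$ by \eqref{jets}. The left hand side of \eqref{stable} is at most $|\gamma''(\xi) - \gamma''(\theta)||w|$, and \eqref{stable} follows for small $\delta$ from the uniform continuity of $\gamma''$.

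  By \eqref{inS}, \eqref{stable}, and the mean value theorem,
  \begin{displaymath}
    \tfrac{1}{2}\delta^{a_{j + 1} + \epsilon}|\theta - \theta'| \leq |g^{(j)}(\theta) - g^{(j)}(\theta')| \leq 2\delta^{a_{j} + u}.
  \end{displaymath}
  Since $a_{j} - a_{j + 1} = r$, this proves (2).
\end{proof}

\section{Three measure-theoretic estimates}\label{s:integrals}

In this section, we prove Proposition \ref{limitProp}. All the integrands below are Borel functions of $(z,\theta)$, and their denominators are positive on $\spt \mu \times \spt \nu$.

The three estimates share one observation. Let $\sigma$ be a Borel probability measure on $\R^{d}$, and let $U$ be a box centred at the origin. If a Borel set $A$ is covered by $N$ translates of $\tfrac{1}{2}U$, then
\begin{equation}\label{basic}
  \int_{A} \frac{\mathrm{d}\sigma(x)}{\sigma(x + U)} \leq N.
\end{equation}
Indeed, each of the translates is contained in $x + U$ for each of its points $x$, and so contributes at most $1$.

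\begin{lemma}[Doubling]\label{doublingLemma}
  If $\theta \in J$, $a \leq b$, and $r \leq r'$, then
  \begin{displaymath}
    \int \frac{\mu(z + Q_{\theta}(a))}{\mu(z + Q_{\theta}(b))} \dd\mu(z) \lesssim \delta^{-|b - a|_{1}} \quad \text{and} \quad \int \frac{\nu(B(\xi,\delta^{r}))}{\nu(B(\xi,\delta^{r'}))} \dd\nu(\xi) \lesssim \delta^{-(r' - r)}.
  \end{displaymath}
\end{lemma}

\begin{proof}
  By Fubini's theorem, the first integral equals
  \begin{displaymath}
    \int \int_{w + Q_{\theta}(a)} \frac{\mathrm{d}\mu(z)}{\mu(z + Q_{\theta}(b))} \dd\mu(w).
  \end{displaymath}
  The box $w + Q_{\theta}(a)$ is covered by $\lesssim \delta^{-|b - a|_{1}}$ translates of $\tfrac{1}{2}Q_{\theta}(b)$, so \eqref{basic} gives the claim. The second integral is treated in the same way.
\end{proof}

\begin{lemma}[Submodularity]\label{submodLemma}
  If $\theta \in J$ and $a,b \in \R^{3}$, then
  \begin{displaymath}
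    \int \frac{\mu(z + Q_{\theta}(a)) \, \mu(z + Q_{\theta}(b))}{\mu(z + Q_{\theta}(a \vee b)) \, \mu(z + 3Q_{\theta}(a \wedge b))} \dd\mu(z) \leq 8.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Write $U := Q_{\theta}(a \vee b)$ and $V := Q_{\theta}(a \wedge b)$. By Fubini's theorem, the integral equals
  \begin{displaymath}
    \iint \int_{A(w,w')} \frac{\mathrm{d}\mu(z)}{\mu(z + U)\,\mu(z + 3V)} \dd\mu(w') \dd\mu(w),
  \end{displaymath}
  where $A(w,w') := (w + Q_{\theta}(a)) \cap (w' + Q_{\theta}(b))$. Both $Q_{\theta}(a)$ and $Q_{\theta}(b)$ lie in $V$. So, if $z \in A(w,w')$, then $w' \in w + 2V \subset z + 3V$. Moreover, $A(w,w')$ is contained in a translate of $U$, and hence in $8$ translates of $\tfrac{1}{2}U$. By \eqref{basic}, the integral is therefore at most
  \begin{displaymath}
    \int \int_{w + 2V} \frac{8}{\mu(w + 2V)} \dd\mu(w') \dd\mu(w) = 8. \qedhere
  \end{displaymath}
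\end{proof}

\begin{lemma}[A local Kaufman estimate]\label{kaufmanLemma}
  In the notation \eqref{parameters}--\eqref{defS}, if $z \in \spt \mu$ and $\delta$ is as small as in Lemma \ref{geomLemma}, then
  \begin{displaymath}
    \int_{J} \frac{\mu(z + S_{\theta})}{\mu(z + C_{1}Q_{\theta}(a))} \cdot \frac{\nu(B(\theta,\delta^{r + 2\epsilon}))}{\nu(B(\theta,\delta^{r + u - \epsilon}))} \dd\nu(\theta) \leq 12.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Tile $\R$ by half-open intervals of length $\delta^{r + 2\epsilon}$. Fix one such interval $I$ meeting $J$, and set
  \begin{displaymath}
    T := \bigcap_{\theta \in I \cap J} C_{1}Q_{\theta}(a).
  \end{displaymath}
  By Lemma \ref{geomLemma}(1), we have $S_{\theta} \subset Q_{\theta}(a) \subset T \subset C_{1}Q_{\theta}(a)$ for all $\theta \in I \cap J$. In particular, $\mu(z + T) > 0$. Also $B(\theta,\delta^{r + 2\epsilon}) \subset 3I$ for $\theta \in I$, where $3I$ is the union of $I$ and its two neighbours. By Fubini's theorem, the part of the integral over $I \cap J$ is at most
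  \begin{displaymath}
    \frac{\nu(3I)}{\mu(z + T)} \int_{z + T} \int_{\{\theta \in I \cap J \,:\, w - z \in S_{\theta}\}} \frac{\mathrm{d}\nu(\theta)}{\nu(B(\theta,\delta^{r + u - \epsilon}))} \dd\mu(w).
  \end{displaymath}
  By Lemma \ref{geomLemma}(2), the inner integral is taken over a set of diameter at most $4\delta^{r + u - \epsilon}$, so it is at most $4$ by \eqref{basic}. The contribution of $I$ is thus at most $4\nu(3I)$, and summing over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limitProp}]
  Fix rational values of the parameters in any one of the four estimates above, and let $X_{k}(z,\theta)$ be the integrand divided by the right hand side. The integrals of $X_{k}$ against $\mu \times \nu$ are bounded for large $k$. By Markov's inequality and the Borel--Cantelli lemma, almost every $(z,\theta)$ satisfies
  \begin{equation}\label{typical}
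    X_{k}(z,\theta) \leq k^{2} \quad \text{for all large } k.
  \end{equation}
  There are only countably many choices of parameters. So, almost every $(z,\theta) \in \spt \mu \times \spt \nu$ satisfies \eqref{typical} for all of them, and we fix such a pair.

  For rational $a \leq b$ and $r \leq r'$, the bounds \eqref{typical} coming from Lemma \ref{doublingLemma} say that
  \begin{displaymath}
    0 \leq H_{k}(b) - H_{k}(a) \leq |b - a|_{1} + o(1), \qquad 0 \leq \beta_{k}(r') - \beta_{k}(r) \leq r' - r + o(1),
  \end{displaymath}
  as $k \to \infty$. Further, $H_{k}(0) \to 0$ and $\beta_{k}(0) \to 0$, because $Q_{\theta}(0)$ and $B(\theta,1)$ do not depend on $k$. Hence $H_{k}$ and $\beta_{k}$ are bounded at each rational point, and a diagonal argument gives a subsequence along which they converge at all rational points. The limits are increasing and Lipschitz, so they extend to increasing Lipschitz functions $H$ on $\R^{3}$ and $\beta$ on $\R$, with $\beta(0) = 0$.

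  Dilating a box by a constant $C \geq 1$ does not affect the limit. Indeed, for rational $a$ and $\eta > 0$, we have $Q_{\theta}(a) \subset CQ_{\theta}(a) \subset Q_{\theta}(a - (\eta,\eta,\eta))$ for large $k$. Since $H$ is continuous, it follows that $-\tfrac{1}{k}\log \mu(z + CQ_{\theta}(a)) \to H(a)$ along the subsequence. The bound \eqref{typical} coming from Lemma \ref{submodLemma} now gives (A) for rational $a,b$, and continuity gives it for all $a,b$.

  To prove (B), take rational parameters as in \eqref{parameters}--\eqref{defS}. The bound \eqref{typical} coming from Lemma \ref{kaufmanLemma} shows that, for large $k$,
  \begin{align*}
    \mu(z + Q_{\theta}(b)) &= \mu(z + Q_{\theta}(b + \epsilon e_{j + 1})) + \mu(z + S_{\theta})\\
    &\leq \mu(z + Q_{\theta}(b + \epsilon e_{j + 1})) + 12k^{2}\mu(z + C_{1}Q_{\theta}(a)) \frac{\nu(B(\theta,\delta^{r + u - \epsilon}))}{\nu(B(\theta,\delta^{r + 2\epsilon}))}.
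  \end{align*}
  Applying $-\tfrac{1}{k}\log$ and passing to the limit, we obtain
  \begin{equation}\label{dichotomy}
    H(b) \geq \min\{H(b + \epsilon e_{j + 1}), \: H(a) + \beta(r + u - \epsilon) - \beta(r + 2\epsilon)\}.
  \end{equation}
  By continuity, \eqref{dichotomy} holds for all real parameters satisfying \eqref{parameters}. Under the hypotheses of (B), every small $\epsilon > 0$ is allowed in \eqref{parameters}, and the first term in the minimum is strictly larger than $H(b)$. So $H(b)$ is at least the second term, and letting $\epsilon \to 0$ proves (B).
\end{proof}

\section{A substitute for the tangency bound}\label{s:planks}

In this section, we prove Proposition \ref{lowerProp}. Fix an admissible pair $(H,\beta)$. We will use (A) only in the following form: if $a \leq b$, $a_{j} = b_{j}$, and $u \geq 0$, then
\begin{equation}\label{increments}
  H(a + ue_{j}) - H(a) \geq H(b + ue_{j}) - H(b).
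\end{equation}
This is (A) for the points $a + ue_{j}$ and $b$. In particular, saturation is inherited downwards:
\begin{equation}\label{inherit}
  \text{if $a \leq b$, $a_{j} = b_{j}$, and $b$ is $j$-saturated, then $a$ is $j$-saturated.}
\end{equation}

\begin{lemma}\label{plankLemma}
  If $R > 0$ and $p(y,R)$ is $2$-saturated, then
  \begin{displaymath}
    H(p(y,R)) \geq H(y,y,y) + 2\beta(R).
  \end{displaymath}
\end{lemma}

\begin{proof}
  We first find a second saturated point nearby. The function $\phi(\tau) := H(p(y,R) + \tau e_{2})$ is continuous and increasing, and $\phi(\tau_{0}) > \phi(0)$ for every $\tau_{0} > 0$. The largest $\tau$ with $\phi(\tau) = \tfrac{1}{2}(\phi(0) + \phi(\tau_{0}))$ lies in $(0,\tau_{0})$, and $p(y,R) + \tau e_{2}$ is $2$-saturated. So, there are arbitrarily small $\ell > 0$ such that $p(y,R) + 2\ell e_{2}$ is $2$-saturated. Fix one, with $\ell < R/4$. By \eqref{inherit},
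  \begin{equation}\label{twoLevels}
    \begin{gathered}
      (x_{0},x_{1},y) \text{ and } (x_{0},x_{1},y + 2\ell) \text{ are $2$-saturated}\\
      \text{whenever } x_{0} \leq y + 2R \text{ and } x_{1} \leq y + R.
    \end{gathered}
  \end{equation}

  Write $h(r) := H(p(y,r))$. We claim that
  \begin{equation}\label{step}
    h(r + \ell) - h(r) \geq \beta(r + \ell) - \beta(r - \ell), \qquad 2\ell \leq r \leq R - 2\ell.
  \end{equation}
  Fix such an $r$, and set
  \begin{displaymath}
    a := p(y,r) \quad \text{and} \quad b := p(y + 2\ell,r - \ell) = a + \ell e_{1} + 2\ell e_{2}.
  \end{displaymath}
  We go from $a$ to $p(y,r + \ell) = a + \ell e_{1} + 2\ell e_{0}$ by a vertical step $\ell e_{1}$, followed by a horizontal step $2\ell e_{0}$; see Figure \ref{fig}. The first step is estimated at the level $y$, and the second one at the level $y + 2\ell$.

  \begin{figure}[t]
  \begin{center}
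    \begin{tikzpicture}[scale=0.85]
      \draw (0,0) -- (7,3.5) node [right] {level $y$};
      \draw [dashed] (0,1) -- (7,4.5) node [right] {level $y + 2\ell$};
      \draw [very thick,->] (2,1) -- (2,2) -- (4,2);
      \draw [thick,dotted] (4,2) -- (4,3) -- (6,3);
      \fill (2,1) circle [radius=2pt] node [below right] {$a$};
      \fill (2,2) circle [radius=2pt] node [above left] {$b$};
      \fill (4,2) circle [radius=2pt] node [below right] {$p(y,r + \ell)$};
    \end{tikzpicture}
    \caption{The lines $p(y,\cdot)$ and $p(y + 2\ell,\cdot)$, projected to the first two coordinates. The points $a + \ell e_{1}$ and $b$ have the same projection.}
    \label{fig}
  \end{center}
  \end{figure}

  \emph{The vertical step.} The point $a + \ell e_{1}$ is $2$-saturated by \eqref{twoLevels}. So (B), with $j = 1$, gives
  \begin{equation}\label{vertical}
    H(a + \ell e_{1}) - H(a) \geq \beta(r + \ell) - \beta(r).
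  \end{equation}

  \emph{The horizontal step.} Let $\xi$ be the largest number in $[0,\ell]$ such that
  \begin{displaymath}
    H(b + 2\ell e_{0} + \xi e_{1}) = H(b + 2\ell e_{0}),
  \end{displaymath}
  and set $c := b + 2\xi e_{0} + \xi e_{1} = p(y + 2\ell,r - \ell + \xi)$. Then
  \begin{displaymath}
    b + 2\ell e_{0} + \xi e_{1} = c + 2(\ell - \xi)e_{0},
  \end{displaymath}
  and this point is $1$-saturated unless $\xi = \ell$. In either case (B), with $j = 0$ and $u = 2(\ell - \xi)$, gives
  \begin{displaymath}
    H(b + 2\ell e_{0}) \geq H(c) + \beta(r + \ell - \xi) - \beta(r - \ell + \xi).
  \end{displaymath}
  On the other hand, $b + \xi e_{1} = (y + 2r,\,y + r + \ell + \xi,\,y + 2\ell)$ is $2$-saturated by \eqref{twoLevels}, since $r + 2\ell \leq R$. So monotonicity and (B), with $j = 1$, give
  \begin{displaymath}
    H(c) \geq H(b + \xi e_{1}) \geq H(b) + \beta(r - \ell + \xi) - \beta(r - \ell).
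  \end{displaymath}
  Adding the last two inequalities, and using $\xi \leq \ell$, we find that
  \begin{displaymath}
    H(b + 2\ell e_{0}) - H(b) \geq \beta(r) - \beta(r - \ell).
  \end{displaymath}
  Now $a + \ell e_{1} \leq b$, and these points have the same coordinate with index $0$. Hence \eqref{increments} carries the estimate down to the level $y$:
  \begin{equation}\label{horizontal}
    H(a + \ell e_{1} + 2\ell e_{0}) - H(a + \ell e_{1}) \geq \beta(r) - \beta(r - \ell).
  \end{equation}
  The sum of \eqref{vertical} and \eqref{horizontal} is \eqref{step}.

  Finally, sum \eqref{step} over $r = 2\ell,3\ell,\ldots,N\ell$, where $N := \lfloor R/\ell \rfloor - 2$. Both sides telescope, and the result is
  \begin{displaymath}
    h((N + 1)\ell) - h(2\ell) \geq \beta((N + 1)\ell) + \beta(N\ell) - \beta(2\ell) - \beta(\ell).
  \end{displaymath}
  Letting $\ell \to 0$ through the permitted values, we obtain $h(R) - h(0) \geq 2\beta(R)$ by continuity. This is the assertion of the lemma.
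\end{proof}

\begin{proof}[Proof of Proposition \ref{lowerProp}]
  The set of pairs $(x,y)$ with
  \begin{displaymath}
    0 \leq y \leq x, \quad 2x - y \leq 1, \quad \text{and} \quad H(1,x,y) = H(1,0,0)
  \end{displaymath}
  is a compact subset of $[0,1]^{2}$ containing $(0,0)$. Choose a pair in it which maximises $x + y$. Writing $R := x - y \geq 0$ and $u := 1 - 2x + y \geq 0$, we have
  \begin{displaymath}
    (1,x,y) = p(y,R) + ue_{0} \quad \text{and} \quad R + u = 1 - x.
  \end{displaymath}
  If $u > 0$, then $x$ can be increased slightly without violating the linear constraints, so $(1,x,y)$ is $1$-saturated by maximality. Therefore (B) gives
  \begin{equation}\label{transversal}
    H(1,0,0) = H(1,x,y) \geq H(p(y,R)) + \beta(1 - x) - \beta(R),
  \end{equation}
  and this is trivially true if $u = 0$. If $R > 0$, then $y$ can be increased slightly without violating the linear constraints, so $(1,x,y)$ is $2$-saturated. By \eqref{inherit}, the same is true of $p(y,R)$, and Lemma \ref{plankLemma} gives
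  \begin{equation}\label{tangential}
    H(p(y,R)) \geq H(y,y,y) + 2\beta(R).
  \end{equation}
  This is again trivially true if $R = 0$. The proposition follows by combining \eqref{transversal} and \eqref{tangential}.
\end{proof}

\section{Proof of the main result}\label{s:main}

We need two standard facts.
\begin{itemize}
  \item \emph{Frostman's lemma} \cite[Appendix B]{BP}. If $A \subset \R^{d}$ is analytic and $0 < s < \Hd A$, then some compact subset of $A$ supports a Borel probability measure $\sigma$ with $\sigma(B(x,r)) \leq Cr^{s}$ for all $x \in \R^{d}$ and $r > 0$, where $C < \infty$.
  \item \emph{The mass distribution principle} \cite[Proposition 2.3]{Fa}. If $\sigma$ is a Borel probability measure on $\R$, and $\liminf_{k \to \infty} -\tfrac{1}{k}\log \sigma(B(v,2^{-k})) \geq t$ for $\sigma$ almost every $v$, then $\Hd \spt \sigma \geq t$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main2}]
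  Recall that $0 \leq t < \min\{\Hd K,1\}$, and that we must show $\Hd E_{t}(K) \leq t$. Since $J$ is a countable union of compact intervals, we may assume that it is compact. Fix $t < s < \Hd K$, and let $\mu$ be the measure given by Frostman's lemma for $K$ and $s$. After restricting $\mu$ to a small ball and renormalising, we may assume that $|g_{w}'| \leq 1$ and $|g_{w}''| \leq 1$ on $J$ for all $w \in \spt \mu - \spt \mu$. Then, for $z \in \spt \mu$ and $\theta \in J$,
  \begin{displaymath}
    \mu(z + Q_{\theta}(1,0,0)) = \mu_{\theta}(B(\rho_{\theta}(z),\delta)),
  \end{displaymath}
  where $\mu_{\theta}$ is the push-forward of $\mu$ under $\rho_{\theta}$. Define the Borel function
  \begin{displaymath}
    D(z,\theta) := \liminf_{k \to \infty} -\tfrac{1}{k}\log \mu_{\theta}(B(\rho_{\theta}(z),2^{-k})), \qquad z \in \spt \mu, \: \theta \in J,
  \end{displaymath}
  and the Borel set
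  \begin{displaymath}
    E := \{\theta \in J : \mu(\{z : D(z,\theta) < t\}) > 0\}.
  \end{displaymath}
  Since $\spt \mu_{\theta} \subset \rho_{\theta}(K)$, the mass distribution principle shows that $E_{t}(K) \subset E$. It suffices to prove that $\Hd E \leq t$.

  Suppose not. Pick $t < \alpha < \min\{s,\Hd E\}$, and let $\nu$ be the measure given by Frostman's lemma for $E$ and $\alpha$. Both $\mu$ and $\nu$ now give mass $O(r^{\alpha})$ to balls of radius $r$. Fix a pair $(z,\theta)$ for which the conclusion of Proposition \ref{limitProp} holds. Choose a sequence $k \to \infty$ along which $H_{k}(1,0,0) \to D(z,\theta)$, and let $(H,\beta)$ be an admissible limit along a subsequence. By \eqref{jets}, the box $Q_{\theta}(y,y,y)$ lies in a ball of radius $\lesssim \delta^{y}$. So the two Frostman conditions give
  \begin{displaymath}
    H(y,y,y) \geq \alpha y \quad \text{and} \quad \beta(r) \geq \alpha r,
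  \end{displaymath}
  first for rational $y,r \geq 0$, and then for all $y,r \geq 0$ by continuity. With $x,y$ as in Proposition \ref{lowerProp}, we conclude that
  \begin{displaymath}
    D(z,\theta) = H(1,0,0) \geq \alpha y + \alpha(x - y) + \alpha(1 - x) = \alpha > t.
  \end{displaymath}
  This holds for $\mu \times \nu$ almost every $(z,\theta)$, so $\nu(E) = 0$ by Fubini's theorem. But $\nu(E) = 1$, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Write $m := \min\{\Hd K,1\}$. The maps $\rho_{\theta}$ are Lipschitz and real-valued, so $\Hd \rho_{\theta}(K) \leq m$ for every $\theta$. The set of $\theta$ with $\Hd \rho_{\theta}(K) < m$ is the union of the sets $E_{t}(K)$ over rational $t \in [0,m)$. By Theorem \ref{main2}, each of these has dimension less than $1$, and hence zero length.
\end{proof}

\end{document}
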